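# LARGE DEVIATION AND PERIODIC HOMOGENIZATION FOR STOCHASTIC REACTION–DIFFUSION EQUATIONS

Claude

*Autonomous unpublished manuscript*

We prove a large deviation principle for the stochastic heat equation on the circle with small space–time white noise and a large drift which oscillates both in space and in the solution. The drift is given by an arbitrary smooth periodic function of mean zero, with no smallness or convexity assumption. The rate function is that of a quasilinear equation, whose coefficients are a surface tension and a Green–Kubo mobility evaluated at the local slope. Consequently, the nonlinear semigroups of the associated Hamilton–Jacobi equations in $L^2$ homogenize.

The cell problem is infinite dimensional. We solve it using explicit conserved currents of the Gibbs measures and a Perron–Frobenius argument for the linearized dynamics.

**1. Introduction.** This paper concerns small noise diffusions in Hilbert space whose drifts have no limit, so that the effective Hamiltonian is produced by averaging.

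1.1. *Background.* Large deviation for Markov processes $X_n$ is governed by the semigroups
$$V_n(t)f(u)=\frac1n\log E[e^{nf(X_n(t))}\mid X_n(0)=u];$$
see [7]. Feng [6] proved their convergence for a class of Hilbert-space-valued diffusions. He assumed that the drifts become $m$-dissipative after subtraction of a fixed multiple $\omega_0$ of the identity, and that they converge as graphs. The limit Hamiltonian then has the limits of the drift and of the noise coefficient as its own coefficients.

A potential with many small wells violates both assumptions. For diffusions in $\mathbb R^d$ this situation is treated by a cell problem on a torus [1, 7, 8]. For a stochastic PDE, the fast variable is a field on the whole line. It has a continuum of equilibria and no spectral gap. We treat this case in one space dimension. The generator of $V_n$ is formally
$$H_nf(u)=\langle u_{xx}+n\,b(nx,nu)+F(u),Df(u)\rangle+\|Df(u)\|^2+\frac1n\operatorname{Tr}D^2f(u),$$
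for which $\omega_0$ is of order $n^2$. We show that the limit is the control semigroup of
$$Hf(u)=\int\mu(u_x)\Big\{\big(\sigma''(u_x)u_{xx}+F(u)\big)Df(u)+|Df(u)|^2\Big\}\,dx, \tag{1.1}$$
with functions $\sigma$ and $\mu$ defined below.

1.2. *Basic setup.* Let $\mathbb T=\mathbb R/\mathbb Z$ and $Q=[0,T]\times\mathbb T$, and let $W$ be a cylindrical Wiener process on $L^2(\mathbb T)$. For $n=1,2,\dots$, consider the mild solution of
$$dX_n=\big[\partial_x^2X_n+n\,b(nx,nX_n)+F(X_n)\big]dt+\sqrt{2/n}\,dW,\qquad X_n(0)=u_n. \tag{1.2}$$

CONDITION 1.1.

(1) $b\in C^\infty(\mathbb R^2)$ is $\mathbb Z^2$-periodic and has mean zero.

(2) $F:\mathbb R\to\mathbb R$ is Lipschitz.

(3) The $u_n$ are deterministic, are bounded in $H^1(\mathbb T)$, and converge uniformly to $u_0$.

EXAMPLE 1.2. The choice $b(y,a)=-\beta\sin2\pi a$, $F=0$ is the dynamical sine-Gordon model on large scales, at an arbitrary coupling $\beta$. If $-F$ is the derivative of a double-well potential, (1.2) is a stochastic Allen–Cahn equation whose potential has a fine corrugation of order one.

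Choose a periodic $\varrho$ with $\varrho''(y)=\int_0^1b(y,a)\,da$, and put
$$U(y,a)=\int_0^a\big[\varrho''(y)-b(y,a'-\varrho(y))\big]\,da'.$$
Then $U$ is smooth and $\mathbb Z^2$-periodic. Primes on $U$ denote derivatives in $a$. The process $X_n+\varrho(nx)/n$ solves (1.2) with $-U'$ in place of $b$, and with the argument of $F$ changed by $O(1/n)$. If $F$ is omitted, multiplying lengths and heights by $n$ and times by $n^2$ turns this equation into
$$d\phi_s=\big[\partial_y^2\phi_s-U'(y,\phi_s)\big]ds+\sqrt2\,dW. \tag{1.3}$$
Thus elasticity, potential and noise have the same strength on the scale of one cell.

For each $\lambda\in\mathbb R$ there is a unique number $\Lambda(\lambda)$ for which
$$S_y+\tfrac12S_{aa}+\tfrac12S_a^2=U+\Lambda(\lambda) \tag{1.4}$$
has a solution with $S(y,a)-\lambda a$ periodic. Indeed, $e^{S-\lambda a}$ is the principal eigenfunction of a periodic-parabolic operator [14]. The eigenvalue is simple, so $\Lambda$ and the normalized $S$ are smooth in $\lambda$. The *surface tension* is
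$$\sigma(p)=\sup_\lambda\{\lambda p-\Lambda(\lambda)\}.$$

For integers $n,k$, consider (1.3) with $n$-periodic noise and $\phi(y+n)=\phi(y)+k$. Let $\phi_s$ be the solution which is stationary modulo integers, and let $A(\phi)=\int_0^nU'(y,\phi(y))\,dy$. The *mobility* is given by the Green–Kubo formula
$$\mu(p)=1-\lim_{s\to\infty}\ \lim_{n\to\infty,\ k/n\to p}\ \frac1n\int_0^sE[A(\phi_0)A(\phi_r)]\,dr. \tag{1.5}$$

1.3. *Main results.*

THEOREM 1.3. *The limits in (1.5) exist. The function $\sigma$ is smooth, $\mu$ is continuous, and there are constants $0<c\le C<\infty$ such that*
$$c\le\sigma''\le C,\qquad c\le\mu\le1.$$
*Unless $b(y,a)$ is independent of $a$, we have $\mu(p)<1$ for every $p$.*

Let $\mathcal W=H^1(0,T;L^2(\mathbb T))\cap L^2(0,T;H^2(\mathbb T))$.

THEOREM 1.4. *Under Condition 1.1, $\{X_n\}$ satisfies the large deviation principle in $C(Q)$, with speed $n$ and good rate function*
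$$I_{u_0}(u)=\frac14\int_Q\frac{\big|u_t-\mu(u_x)\big(\sigma''(u_x)u_{xx}+F(u)\big)\big|^2}{\mu(u_x)}\,dx\,dt \tag{1.6}$$
*if $u\in\mathcal W$ and $u(0)=u_0$, and $I_{u_0}(u)=\infty$ otherwise.*

COROLLARY 1.5. (a) *$X_n$ converges in probability in $C(Q)$, exponentially fast, to the unique solution in $\mathcal W$ of*
$$u_t=\mu(u_x)\big(\sigma''(u_x)u_{xx}+F(u)\big),\qquad u(0)=u_0.$$

(b) *For $f\in C_b(L^2(\mathbb T))$, uniformly for $u_0$ in bounded subsets of $H^1(\mathbb T)$,*
$$\lim_{n\to\infty}V_n(T)f(u_0)=\sup_u\{f(u(T))-I_{u_0}(u)\}.$$

Part (b) is the precise sense in which $H_n$ homogenizes to (1.1). We identify the limit through its control representation, and we neither use nor prove a comparison principle for (1.1).

The proof has three steps. Section 2 constructs bounded local observables whose spatial increments are exact divergences on the configuration space. Section 3 shows that the linearized dynamics has a one-dimensional space of fixed points. This relates those observables to the velocity of the solution. Sections 4 and 5 establish local equilibrium for controlled versions of (1.2) and pass to the limit. The first step uses that $x$ is one dimensional, and the second that the equation is scalar. Higher dimensions and systems are not covered.

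1.4. *Relation to other results in the literature.* Without noise, and for $b$ independent of $y$, Jerrard [15] obtained a quasilinear limit of (1.2); see also [5]. With white noise, Xu [26] proved an invariance principle for (1.3) on an interval of fixed length. Only the mean height survives in that limit. Park [20] homogenizes first-order Hamilton–Jacobi equations in Hilbert space which are invariant under rearrangements. We know of no earlier large deviation principle for (1.2).

The form of the limit agrees with Spohn's prediction [23] for interfaces: velocity equals a Green–Kubo mobility times the variational derivative of the surface free energy. When the dynamics is invariant under all vertical translations, the mobility is constant. Hydrodynamic limits in that setting are proved in [4, 12], and large deviation in [11], under convexity or monotonicity assumptions.

Equation (1.3) is invariant under integer translations only. It is a nongradient system in the sense of Varadhan [24]; see [10, 22, 25] for the theory of such systems on lattices. As in [24], we replace the singular drift by a spatial gradient plus a negligible term. In [24] this rests on a spectral gap estimate and a classification of closed forms. Here Lemma 2.3 and Proposition 3.2 take their place.

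Several tools are borrowed. The semigroup of Section 3 is that of the Helffer–Sjöstrand operator [13, 19]. The combination of entropy and Feynman–Kac bounds in Section 4 is standard in hydrodynamic limits [16]. We also use the time reversal argument of [18], the Gaussian rotation of Maurey and Pisier [21], and the variational representation of [3].

1.5. *Notation.* We write $\nu(f)=\int f\,d\nu$, $\Delta=\partial_y^2$ and $\mathbb T_n=\mathbb R/n\mathbb Z$. Constants $c,C$ may change from line to line. The relation $f\asymp g$ means $cg\le f\le Cg$ with constants depending only on $U$. Gradients $\nabla$ of functions of a configuration are taken in $L^2(dy)$. The variables $p$ and $\lambda$ are always related by $p=\Lambda'(\lambda)$, that is, $\lambda=\sigma'(p)$. A dot denotes $\partial_\lambda$.

**2. Gibbs measures and conserved currents.**

2.1. *Gibbs measures.* Let $C_w$ be the Banach space of continuous $\phi$ on $\mathbb R$ with $e^{-|y|}\phi(y)\to0$ at infinity, with the weighted supremum norm. Our configuration space is $\mathcal X=\mathbb T\times(C_w/\mathbb Z)$. A point $(\vartheta,\phi)$ consists of a phase of the medium and a profile modulo integer constants; we denote it simply by $\phi$. Put
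$$\tau_y(\vartheta,\phi)=(\vartheta+y,\phi(y+\cdot)),\qquad U[\phi](y)=U(\vartheta+y,\phi(y)),$$
and define $U'[\phi]$, $U''[\phi]$ similarly. A function is *local* if it depends only on $\vartheta$ and on the restriction of $\phi$ to a bounded interval.

Let $\eta(\phi)=\phi(0)-\phi(-1)$, and let $\omega(\phi)$ be the $1/4$-Hölder seminorm of $\phi$ on $[0,1]$. The sets $\{\sum_{i\in\mathbb Z}(1+i^2)^{-1}\omega(\tau_i\phi)^2\le M\}$ are compact. Hence shift-invariant laws with a common bound on the mean of $\omega^2$ are tight.

For a bounded interval $D$, the kernel $\pi_D$ resamples $\phi$ in $D$ according to the Brownian bridge weighted by $\exp(-\int_DU[\phi])$. A law is *Gibbs* if it is invariant under all the $\pi_D$.

For a positive integer $m$, let $K_m(a,a')$ be the Feynman–Kac kernel of standard Brownian motion on $[0,m]$ with weight $\exp(-\int_0^mU[\phi])$. Its dependence on $\vartheta$ is suppressed. It is the $m$-fold composition of $K_1$, and $K_m(a+1,a'+1)=K_m(a,a')$. By (1.4),
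$$q_m(a,a')=K_m(a,a')\,e^{S(\vartheta,a')-S(\vartheta,a)-m\Lambda} \tag{2.1}$$
is the transition density of the diffusion $d\phi(y)=S_a(\vartheta+y,\phi(y))\,dy+dB(y)$. We denote by $\nu_p$ the shift-invariant law of this diffusion on $\mathcal X$. It is Gibbs, since a Doob transform does not change bridges.

Let $\mathcal X_{n,k}=\{\vartheta=0,\ \phi(\cdot+n)=\phi+k\}$. Under $\gamma_{n,k}$, let $\phi(0)$ be uniform modulo 1 and let $\phi$ be a Brownian bridge to $\phi(0)+k$ on $[0,n]$. Define probability measures
$$\pi_{n,k}\propto e^{-\int_0^nU[\phi]}\gamma_{n,k},\qquad \bar\pi_{n,k}(f)=\frac1n\int_0^n\pi_{n,k}(f\circ\tau_y)\,dy.$$
We have $e^{-Cn}\gamma_{n,k}\le\pi_{n,k}\le e^{Cn}\gamma_{n,k}$. Write the bridge as $B(y)+y(k-B(n))/n$ and apply Fernique's theorem on each unit interval. For bounded $k/n$, this gives
$$\pi_{n,k}\Big(\exp\Big\{c\int_0^n\omega(\tau_y\phi)^2dy\Big\}\Big)\le e^{Cn}. \tag{2.2}$$

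The following equilibrium facts are verified in Section A.1.

LEMMA 2.1. (a) *$|\Lambda-\lambda^2/2|+|\Lambda'-\lambda|\le C$ and $c\le\Lambda''\le C$.*

(b) *$\nu_p$ is ergodic under shifts and weakly continuous in $p$, and $\nu_p(\eta)=p$. The law of $(\vartheta,\phi(0))$ has a positive density on $\mathbb T^2$.*

(c) *A shift-invariant Gibbs law under which $\omega$ is integrable is a mixture of the $\nu_p$.*

(d) *If $n\to\infty$ and $k/n\to p$, then $\bar\pi_{n,k}\to\nu_p$ weakly.*

2.2. *Local fields.* A *local field* supported in $D$ is a bounded continuous local map $w:\mathcal X\to C_0(D)$. We write $\operatorname{div}w=Z$ if
$$\pi_D(\langle w,\nabla g\rangle)=-\pi_D(Zg)$$
for every $C^1$ function $g$ with bounded gradient. This identity persists when $D$ is enlarged. If $f$ is a bounded continuous local function which does not depend on $\phi$ in the interior of $D$, then $\operatorname{div}(fw)=fZ$.

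LEMMA 2.2. *Let $Z\in C_b(\mathcal X)$ be local, with $\pi_DZ=0$. Then $Z=\operatorname{div}w$ for a local field $w$ supported in $D$ with $\sup|w|\le C_D\sup|Z|$.*

PROOF. Write $\phi=\bar\phi+\beta$, where $\bar\phi$ is affine on $D$ and $\beta$ vanishes outside $D$. Put $\tilde Z=Ze^{-\int_DU[\phi]}$. Fix $\bar\phi$, regard $\tilde Z$ and $g$ as functions of $\beta$, and let $\beta,\beta'$ be independent Brownian bridges. Then $E\tilde Z(\beta)=0$.

Differentiate $E[\tilde Z(\beta)g(\beta\cos r-\beta'\sin r)]$ in $r$, integrate over $[0,\pi/2]$, and use the rotation invariance of $(\beta,\beta')$. The result is
$$E[\tilde Z(\beta)g(\beta)]=\int_0^{\pi/2}E\big[\tilde Z(\beta\cos r+\beta'\sin r)\langle\beta',\nabla g(\beta)\rangle\big]dr.$$
Therefore
$$w(\phi)=-e^{\int_DU[\phi]}\int_0^{\pi/2}E_{\beta'}\big[\tilde Z(\bar\phi+\beta\cos r+\beta'\sin r)\,\beta'\big]dr$$
has the required properties. □

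2.3. *Conserved currents.* For $k\in\mathbb Z$, define
$$j_k(\phi)=\frac{K_1(\phi(0),\phi(2)+k)}{K_2(\phi(0),\phi(2))},\qquad J_k(p)=e^{-\Lambda(\lambda)-k\lambda}.$$
The observable $j_k$ is the change in weight caused by removing one period in $y$ and inserting $k$ periods in height. Note that $\dot J_k=-(p+k)J_k$, which is a bounded function of $p$.

LEMMA 2.3. (a) *$j_k$ is continuous, $0<j_k\le Ce^{k^2/2}$, $\nu_p(j_k)=J_k(p)$ and $\nu_p(\eta j_k)=pJ_k(p)$.*

(b) *There is a local field $w_k$ supported in $[0,3]$ such that*
$$\operatorname{div}w_k=j_k\circ\tau_1-j_k,\qquad\sup|w_k|\le Ce^{k^2/2}.$$

(c) *The function $v_k(\phi)=\int w_k(\tau_{-z}\phi)(z)\,dz$ satisfies $\nu_p(v_k)=\dot J_k(p)$ for all $p$.*

PROOF. With $z=\phi(2)-\phi(0)$, we have $j_k\asymp\exp(z^2/4-(z+k)^2/2)\le e^{k^2/2}$. By (2.1),
$$\frac{K_1(a,a'+k)}{K_2(a,a')}\,q_2(a,a')=J_k\,q_1(a,a'+k).$$
So $\tilde\nu=j_k\nu_p/J_k$ is a probability measure. Under $\tilde\nu$, the profiles $(\phi(y))_{y\le0}$ and $(\phi(y+1)+k)_{y\ge1}$ have the same joint law as $(\phi(y))_{y\le0}$ and $(\phi(y))_{y\ge1}$ under $\nu_p$. This proves (a).

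If $\phi(0)=a$ and $\phi(3)=a'$, composition of kernels and periodicity give
$$\pi_{[0,3]}\,j_k=\frac{K_2(a,a'+k)}{K_3(a,a')}=\pi_{[0,3]}(j_k\circ\tau_1).$$
Part (b) now follows from Lemma 2.2.

For (c), take $g=\int_0^3\phi-\int_3^6\phi$. Then
$$\nu_p(v_k)=\nu_p(\langle w_k,\nabla g\rangle)=-\nu_p\big(g\,(j_k\circ\tau_1-j_k)\big)=J_k\,\tilde\nu(g-g\circ\tau_{-1}).$$
Moreover,
$$g-g\circ\tau_{-1}=\int_{-1}^0(\phi(y+3)-\phi(y))\,dy-\int_3^6(\phi(y)-\phi(y-1))\,dy.$$
Under $\tilde\nu$ these two integrals have means $2p-k$ and $3p$. Hence $\nu_p(v_k)=-(p+k)J_k$. □

**3. The cell problem.**

3.1. *The linearized dynamics.* Let $\phi_s$ solve (1.3) on the line, with drift $-U'[\phi_s]$ and initial value $\phi\in\mathcal X$. Let $B_s$ be an independent Brownian motion with generator $\Delta$. Define two semigroups by
$$P_sf(\phi)=Ef(\phi_s),\qquad R_sf(\phi)=E\Big[\exp\Big\{-\int_0^sU''[\phi_r](B_r)\,dr\Big\}f(\tau_{B_s}\phi_s)\Big]. \tag{3.1}$$
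When the noise is $n$-periodic, we write $P^n_s$ and $R^n_s$.

LEMMA 3.1. *For $f\in C_b(\mathcal X)$, the functions $P_sf$ and $R_sf$ belong to $C_b(\mathcal X)$. The functions $P^n_sf$ and $R^n_sf$ are bounded uniformly in $n$. If $\phi^n\to\phi$, then $P^n_sf(\phi^n)\to P_sf(\phi)$ and $R^n_sf(\phi^n)\to R_sf(\phi)$.*

PROOF. The heat semigroup is strongly continuous on $C_w$, and the drift is Lipschitz there. By Gronwall's inequality, the mild solution is a continuous function of the initial point and of the stochastic convolution in $C([0,s];C_w)$.

The periodic stochastic convolutions are Gaussian and stationary in $y$. Their covariances converge to that of the convolution on the line, and their increments satisfy the usual Hölder moment bounds uniformly in $n$. So they converge in law in $C([0,s];C_w)$. The assertions follow from (3.1). □

3.2. *Calculus in finite volume.* Write $\pi=\pi_{n,k}$. The dynamics on $\mathcal X_{n,k}$ is reversible with respect to $\pi$, with Dirichlet form $\mathcal E(g)=\pi(\|\nabla g\|^2)$; see [9]. Its generator $\mathcal L$ differs from an Ornstein–Uhlenbeck generator by a bounded drift, so smooth cylinder functions form a core. By approximation, every $g\in\mathcal D(\mathcal L)$ satisfies, along the stationary process,
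$$dg(\phi_s)=\mathcal Lg(\phi_s)\,ds+\sqrt2\,\langle\nabla g(\phi_s),dW\rangle. \tag{3.2}$$
Compare Section 2 of [26], where the boundary condition is of Neumann type.

A *vector field* is a map $Y:\mathcal X_{n,k}\to L^2(\mathbb T_n)$. We write $\operatorname{div}Y=Z$ if both are square integrable and $\pi(\langle Y,\nabla g\rangle)=-\pi(Zg)$ for $g\in\mathcal D(\mathcal E)$. For a smooth $e$ on $\mathbb T_n$, regarded as a constant field, Gaussian integration by parts gives
$$\operatorname{div}e=\langle e'',\phi-ky/n\rangle-\langle e,U'[\phi]\rangle.$$
If $w$ is a local field, $e$ is continuous on $\mathbb T_n$, and $n$ exceeds the range of $w$, the field
$$(w*e)(\phi)(y)=\int e(z)\,w(\tau_z\phi)(y-z)\,dz$$
satisfies
$$\operatorname{div}(w*e)=\int_0^ne(z)\,(\operatorname{div}w)(\tau_z\phi)\,dz. \tag{3.3}$$

The semigroup on vector fields corresponding to $R^n_s$ is
$$(\mathbf R_sY)(\phi)(y)=E\Big[\exp\Big\{-\int_0^sU''[\phi_r](y+B_r)\,dr\Big\}Y(\phi_s)(y+B_s)\Big].$$
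Differentiating (1.3) in the initial value and using the Feynman–Kac formula gives $\nabla P^n_sg=\mathbf R_s\nabla g$. The process $(\phi_r,y+B_r)$ is reversible with respect to $\pi\otimes dy$, so $\mathbf R_s$ is symmetric. These two facts imply
$$\operatorname{div}\mathbf R_sY=P^n_s\operatorname{div}Y. \tag{3.4}$$

For $f\in C_b(\mathcal X)$, let $\hat f(\phi)(y)=f(\tau_y\phi)$. Then
$$\mathbf R_s\hat f=\widehat{R^n_sf},\qquad n^{-1}\pi(\langle\hat f,\hat g\rangle)=\bar\pi_{n,k}(fg). \tag{3.5}$$

3.3. *The mobility.* Let $\|\cdot\|_p$ denote the norm of $L^2(\nu_p)$, and put $\mu_s(p)=\nu_p(R_s1)$.

PROPOSITION 3.2. *Each $R_s$ is a symmetric contraction of $L^2(\nu_p)$. The limits in (1.5) exist, and $\mu_s(p)\downarrow\mu(p)\ge c$. For each $k$, as $m\to\infty$ through the integers,*
$$\|\dot J_k(p)R_m1-\mu(p)R_mv_k\|_p\to0,\qquad\|R_mv_k\|_p^2\downarrow\frac{\dot J_k(p)^2}{\mu(p)}. \tag{3.6}$$

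PROOF. *Step 1: Limits of finite volume identities.* Let $\pi=\pi_{n,\lfloor pn\rfloor}$. By (3.5) and Lemmas 2.1(d) and 3.1, we may let $n\to\infty$ in the invariance and symmetry relations. Thus $\nu_p$ is $P_s$-invariant, and $\nu_p(fR_sg)=\nu_p(gR_sf)$ for $f,g\in C_b(\mathcal X)$. For $f\ge0$, (3.1) gives
$$e^{-Cs}E[(P_sf)\circ\tau_{B_s}]\le R_sf\le e^{Cs}E[(P_sf)\circ\tau_{B_s}]. \tag{3.7}$$
Hence $R_s$ is a bounded symmetric operator on $L^2(\nu_p)$.

For $\ell=\int_0^n\phi$, we have $P^n_s\ell=\ell-\int_0^sP^n_rA\,dr$. Taking gradients,
$$\mathbf R_s1=1-\nabla\int_0^sP^n_rA\,dr. \tag{3.8}$$
Pair (3.8) with the field $1$, whose divergence is $-A$:
$$\frac1n\pi(\langle1,\mathbf R_s1\rangle)=1-\frac1n\int_0^s\pi(AP^n_rA)\,dr\le1.$$
The left side tends to $\mu_s(p)$, and the same is true for any sequence of windings with limiting slope $p$. So the inner limit in (1.5) exists and equals $1-\mu_s(p)\ge0$.

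Next pair (3.8) with $\hat v_k=w_k*1$. By (3.3) and Lemma 2.3(b), this field has divergence zero. In the limit,
$$\nu_p(v_kR_s1)=\nu_p(v_k)=\dot J_k(p). \tag{3.9}$$

*Step 2: Contraction.* If $|f|\le1$, positivity gives
$$\|R_{ms}f\|_p^2\le\|R_{ms}1\|_p^2=\mu_{2ms}(p)\le1\qquad\text{for all }m.$$
The spectral measure of $R_s$ associated with $f$ is therefore supported in $[-1,1]$. Bounded functions are dense, so $R_s$ is a contraction.

It follows that $\mu_s=\|R_{s/2}1\|_p^2$ decreases in $s$, and its limit is (1.5). Since $R_1=R_{1/2}^2$ is nonnegative definite, $R_m$ converges strongly to the orthogonal projection $\Pi$ onto the fixed points of $R_1$. In particular, $\|\Pi1\|_p^2=\mu(p)$.

*Step 3: Lower bound.* By (3.9), $|\dot J_k|\le\sqrt{\mu}\,\|v_k\|_p$. Choose $k$ with $1\le p+k<2$. Then $|\lambda+k|\le C$, and Lemma 2.1(a) yields
$$|\dot J_k|\ge c\,e^{-\lambda^2/2-k\lambda}=c\,e^{k^2/2-(\lambda+k)^2/2}\ge c\,e^{k^2/2}.$$
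Since $|v_k|\le Ce^{k^2/2}$, we get $\mu(p)\ge c$, uniformly in $p$.

*Step 4: The fixed points.* Let $f\ge0$ be nonzero in $L^2(\nu_p)$. Then $P_1f$ is nonzero, by invariance. By ergodicity under shifts and (3.7), $R_1f>0$ almost everywhere.

Suppose now that $R_1f=f$. Then $|f|\le R_1|f|$, and equality holds because $R_1$ is a contraction. Thus $f^+$ and $f^-$ are both fixed. Each is zero or positive almost everywhere, so one of them vanishes. Two nonzero fixed points therefore cannot be orthogonal, and the range of $\Pi$ is spanned by $\Pi1$. By (3.9),
$$\Pi v_k=\frac{\dot J_k(p)}{\mu(p)}\,\Pi1,$$
which proves (3.6). □

PROOF OF THEOREM 1.3. The assertions about $\sigma$ follow from Lemma 2.1(a), and the bounds on $\mu$ were proved above.

By Lemmas 2.1(b) and 3.1, $\mu_m(p)$ and $\|R_mv_k\|_p$ are continuous in $p$. So $\mu=\inf_m\mu_m$ is upper semicontinuous. On $\{p\ne-k\}$ we also have $\mu=\sup_m\dot J_k^2/\|R_mv_k\|_p^2$, so $\mu$ is lower semicontinuous.

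If $\mu(p)=1$, then $\mu_s(p)=1$ for all $s$, and so $R_s1=1$ almost everywhere. Since $(1-R_s1)/s\to U''[\phi](0)$ as $s\to0$, Lemma 2.1(b) forces $U''\equiv0$. This means that $b$ does not depend on $a$. □

**4. Controlled processes.** Until the last step of Section 5.2, we assume that $F$ is bounded. We also make the change of variable of Section 1.2. It preserves Condition 1.1(3), and it does not affect the large deviation principle.

In this section and in Section 5.1, $X_n$ denotes a weak solution of
$$dX_n=\big[\partial_x^2X_n-nU'(nx,nX_n)+F_n+2h_n\big]dt+\sqrt{2/n}\,dW,\qquad X_n(0)=u_n. \tag{4.1}$$
Here $F_n=F(X_n-\varrho(nx)/n)$, and $h_n$ is predictable with $\|h_n\|^2_{L^2(Q)}\le N$ almost surely, for a fixed $N$. The rescaled process $\phi_s(y)=nX_n(s/n^2,y/n)$ takes values in $\mathcal X_{n,0}$. It solves (1.3) with the additional drift $(F_n+2h_n)/n$.

Let $\mathbb Q_n$ be the law of $(\phi_s)_{1\le s\le n^2T}$. Let $\mathbb P_n$ be the corresponding law of the stationary solution of (1.3), with marginal $\pi=\pi_{n,0}$. Define a random measure on $Q\times\mathcal X$ by
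$$\Gamma_n(G)=\int_{n^{-2}}^T\int_{\mathbb T}G(t,x,\tau_{nx}\phi_{n^2t})\,dx\,dt.$$

4.1. *Entropy and compactness.*

LEMMA 4.1. *The relative entropy satisfies $\operatorname{Ent}(\mathbb Q_n|\mathbb P_n)\le C_0n$, and $E\Gamma_n(\omega^2)\le C$. The pairs $(X_n,\Gamma_n)$ are tight, with the uniform topology for $X_n$ and the weak topology for $\Gamma_n$.*

PROOF. Let $\mathbb P_n'$ be the law of the process which starts from $\phi_0$, follows (1.3) with $U=0$ until time 1, and follows (1.3) afterward. By Girsanov's theorem, the entropy of the law of $\phi$ with respect to $\mathbb P'_n$ is at most $Cn$.

Consider time 1 under $\mathbb P'_n$. The spatial mean modulo 1 has density at most $C\sqrt n$. The other real Fourier modes are independent Ornstein–Uhlenbeck processes, whose rates $\kappa_i$ are the positive eigenvalues of $-\Delta$ on $\mathbb T_n$. By Mehler's formula, a mode started at $z_i$ has density at most $(1-e^{-2\kappa_i})^{-1/2}e^{\kappa_iz_i^2/2}$ with respect to its equilibrium. We have
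$$-\sum_i\log(1-e^{-2\kappa_i})\le Cn,\qquad\sum_i\kappa_iz_i^2=n\|u_n'\|^2\le Cn.$$
The law at time 1 is thus bounded by $e^{Cn}\gamma_{n,0}$, and hence by $e^{Cn}\pi$. This proves the entropy bound.

We shall use it through the inequality
$$E\,\Xi\le C_0+n^{-1}\log E_{\mathbb P_n}e^{n\Xi}. \tag{4.2}$$
Together with (2.2) and Jensen's inequality in time, (4.2) gives $E\Gamma_n(\omega^2)\le C$. The $\mathcal X$-marginal of $\Gamma_n$ is shift invariant, so $\Gamma_n$ is tight.

For the tightness of $X_n$, we first work under $\mathbb P_n$. Increments of $X_n$ are functions of the path modulo integers. Since $\pi\le e^{Cn}\gamma_{n,0}$,
$$\|X_n(t,x)-X_n(t,x')\|_{L^n(\mathbb P_n)}\le C|x-x'|^{1/2}.$$
For smooth $\psi$, write the equation for $\langle\psi,X_n\rangle$ forward and backward in time, and subtract. By reversibility the drifts cancel. So $\langle\psi,X_n(t)-X_n(t')\rangle$ is half the difference of two centered Gaussian variables, each of variance $2\|\psi\|^2|t-t'|/n$. Taking for $\psi$ a mollifier of width $|t-t'|^{1/2}$, we obtain
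$$\|X_n(z)-X_n(z')\|_{L^n(\mathbb P_n)}\le C|z-z'|^{1/4},\qquad z,z'\in[n^{-2},T]\times\mathbb T.$$

Let
$$\mathcal B=\Big(\iint|X_n(z)-X_n(z')|^{20}|z-z'|^{-5}\,dz\,dz'\Big)^{1/20}.$$
For $n\ge20$, Minkowski's inequality gives $\mathbb P_n(\mathcal B>M)\le(C/M)^n$. Applying (4.2) to $\Xi=\log(M/C)1_{\{\mathcal B>M\}}$ gives
$$\mathbb Q_n(\mathcal B>M)\le\frac{C_0+1}{\log(M/C)}.$$
By the fractional Sobolev embedding, $\mathcal B$ controls the Hölder seminorm of exponent $1/20$.

Finally, on $[0,n^{-2}]$ the mild form of (4.1) shows that $X_n(t)-e^{t\partial_x^2}u_n$ tends to zero uniformly, in probability. Hence $X_n$ is tight, and its limit points start from $u_0$. □

Let $Y=(Y_t)$ be a family of bounded vector fields, piecewise constant in $t$. Assume that each $\operatorname{div}Y_t$ is the sum of a bounded function and a function $\langle e'',\phi\rangle$ with $e$ smooth. Set
$$\Xi_n(Y)=\int_{n^{-2}}^T\Big(\operatorname{div}Y_t-\frac2n\|Y_t\|^2\Big)(\phi_{n^2t})\,dt.$$

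LEMMA 4.2. *For any such families $Y^1,\dots,Y^r$,*
$$E\max_{i\le r}\Xi_n(Y^i)\le C_0+n^{-1}\log r.$$

PROOF. By (4.2), it is enough to show that $E_{\mathbb P_n}e^{n\Xi_n(Y)}\le1$. Let $G=n^{-1}\operatorname{div}Y_t-2n^{-2}\|Y_t\|^2$. For a bounded smooth cylinder function $g$,
$$\pi(Gg^2)=-\frac2n\pi(g\langle Y_t,\nabla g\rangle)-\frac2{n^2}\pi(g^2\|Y_t\|^2)\le\frac12\mathcal E(g).$$
Gaussian integration by parts gives $\pi(\langle e'',\phi\rangle^2g^2)\le C_n(\pi(g^2)+\mathcal E(g))$. The truncation $G_M$ of $G$ at $\pm M$ satisfies $|G-G_M|\le G^2/M$. Therefore, for large $M$,
$$\pi(G_Mg^2)-\mathcal E(g)\le C_nM^{-1}\pi(g^2).$$
Thus the Feynman–Kac semigroup of $\mathcal L+G_M$ has norm at most $e^{sC_n/M}$ at time $s$. Apply this on each interval where $Y_t$ is constant. Then let $M\to\infty$ with $n$ fixed, using Fatou's lemma. □

Let $\mathcal T$ be the set of rational linear combinations of the functions $1_{[0,rT)}(t)\cos2\pi ix$ and $1_{[0,rT)}(t)\sin2\pi ix$, where $r\in(0,1]$ is rational and $i\in\mathbb Z$. It is countable and dense in $L^2(Q)$. For $\psi\in\mathcal T$, write $\psi_n(t,y)=\psi(t,y/n)$.

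Suppose that $w$ is a local field of range less than $n$, supported in an interval of length $r$, with $|w|\le M$. Apply Lemma 4.2 to the two fields $\pm(Mr)^{-1}w*\psi_n$, which are pointwise bounded by $\sup|\psi|$. By (3.3),
$$E|\Gamma_n(\psi\operatorname{div}w)|\le C_\psi\,Mr/n. \tag{4.3}$$

4.2. *Local equilibrium.*

PROPOSITION 4.3. *Let $(u,\Gamma)$ be a limit in law of $(X_n,\Gamma_n)$. Almost surely, $u_x\in L^2(Q)$ and*
$$\Gamma=dt\,dx\,\nu_{u_x(t,x)}(d\phi).$$

PROOF. Write $\Gamma=dt\,dx\,\Gamma_{t,x}$. A shift of $\phi$ by $y$ corresponds to a shift of $x$ by $y/n$, so $\Gamma_{t,x}$ is shift invariant. Also $E\Gamma(\omega^2)\le C$.

We have $\eta(\tau_{nx}\phi_{n^2t})=n(X_n(t,x)-X_n(t,x-1/n))$ and $E\Gamma_n(\eta^2)\le C$. Hence $u_x=\Gamma_{t,x}(\eta)$ and $E\int_Qu_x^2\le C$.

Apply Lemma 2.2 and (4.3) to $f-\pi_Df$, for a countable determining family of local functions $f$ and of intervals $D$. This shows that $\Gamma_{t,x}$ is Gibbs for almost every $(t,x)$. By Lemma 2.1(c),
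$$\Gamma_{t,x}=\int\nu_p\,\rho_{t,x}(dp).$$

It remains to show that $\rho_{t,x}$ is a point mass. Fix $k\in\{0,1\}$, $\psi\in\mathcal T$, $M\ge1$ and $0<\delta<1/2$. Let $\eta_M$ be $\eta$ truncated at $\pm M$. It does not depend on $\phi$ in $(0,\infty)$. By Lemma 2.3(b), for an integer $r\ge1$, the function $\eta_M(j_k\circ\tau_r-j_k)$ is the divergence of a local field supported in $[0,r+2]$ and bounded by $CM$.

Put $d=\lfloor\delta n\rfloor$. By (4.3) and the second moment bound on $\eta$,
$$E\big|\Gamma_n(\psi\,\eta_Mj_k)-\Gamma_n(\psi\,\eta\,(j_k\circ\tau_r))\big|\le C(M\delta+M^{-1}),\qquad0\le r<d.$$
Translate $x$ by $r/n$ in the second term. It becomes $\Gamma_n(\psi\,(\eta\circ\tau_{-r})j_k)$, with an error at most $C\delta$ in $L^1$. Now average over $r$, and observe that
$$\frac1d\sum_{r=0}^{d-1}\eta(\tau_{nx-r}\phi_{n^2t})=\frac{X_n(t,x)-X_n(t,x-d/n)}{d/n}.$$
Since $X_n$ converges in the uniform topology, Fatou's lemma gives
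$$E\bigg|\int_Q\psi\Big[\Gamma_{t,x}(\eta_Mj_k)-\frac{u(t,x)-u(t,x-\delta)}\delta\,\Gamma_{t,x}(j_k)\Big]\bigg|\le C(M\delta+M^{-1}).$$

Let $\delta\to0$ and then $M\to\infty$. By Lemma 2.3(a), almost everywhere,
$$\int(p-u_x)J_k(p)\,\rho_{t,x}(dp)=0,\qquad k=0,1.$$
Since $J_1=e^{-\sigma'}J_0$, a linear combination of these identities is
$$\int(p-u_x)\big(e^{-\sigma'(u_x)}-e^{-\sigma'(p)}\big)J_0(p)\,\rho_{t,x}(dp)=0.$$
The integrand is positive for $p\ne u_x$. Thus $\rho_{t,x}=\delta_{u_x}$. □

The $Q$-marginal of $\Gamma_n$ is dominated by Lebesgue measure. So the proposition has the following consequence. Let $\psi$ be bounded and measurable. Let the $f_n$ be uniformly bounded, with $f_n(\phi^n)\to f(\phi)$ whenever $\phi^n\to\phi$. Then, jointly with $X_n\to u$,
$$\Gamma_n(\psi f_n)\to\int_Q\psi\,\nu_{u_x}(f). \tag{4.4}$$

**5. The large deviation theorem.** We write $I=I_{u_0}$.

5.1. *Limits of controlled processes.* For integers $m\ge1$, put
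$$h^m_n(t,x)=h_n(t,x)\,(R^n_m1)(\tau_{nx}\phi_{n^2t}).$$
For fixed $m$, these functions lie in a ball of $L^2(Q)$, which we give its weak topology. Every subsequence therefore has a further subsequence along which
$$\big(X_n,\Gamma_n,\|h_n\|^2_{L^2(Q)},(h_n^m)_m\big)\to\big(u,\Gamma,\Theta,(h^m)_m\big)\quad\text{in law}.$$

THEOREM 5.1. *Almost surely $u\in\mathcal W$ and $u(0)=u_0$. Along a subsequence of $m$, the functions $h^m$ converge almost everywhere to a function $h$, and*
$$u_t=\mu(u_x)\big(\sigma''(u_x)u_{xx}+F(u)\big)+2h,\qquad I(u)=\int_Q\frac{h^2}{\mu(u_x)}\le\Theta. \tag{5.1}$$

PROOF. *Step 1: Test fields.* Fix $m$, $k\in\{0,1\}$ and $\psi,\chi\in\mathcal T$, and set
$$Y=\mathbf R_m(\psi_n+w_k*\chi_n).$$
The functions $\psi_n$ and $\chi_n$ have Lipschitz constants $O(1/n)$ in $y$. Hence, uniformly,
$$Y(\phi)(y)=\psi_n(y)(R^n_m1)(\tau_y\phi)+\chi_n(y)(R^n_mv_k)(\tau_y\phi)+O(1/n). \tag{5.2}$$
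By (4.4) and Lemma 3.1, the time integral of $n^{-1}\|Y\|^2$ converges to
$$\mathcal Q(\psi,\chi)=\int_Q\|\psi R_m1+\chi R_mv_k\|^2_{u_x}.$$

Work on an interval $[t_1,t_2)$ where $\psi$ and $\chi$ do not depend on time. If $t_1=0$, it is replaced by $n^{-2}$ before the limit is taken. Let $\ell=\langle\psi_n,\phi\rangle$, and write $\mathcal L\ell=\operatorname{div}\psi_n$ for its drift. By (3.3) and (3.4),
$$\operatorname{div}Y=P^n_m\mathcal L\ell+\int_0^n\big(\chi_n(z-1)-\chi_n(z)\big)(P^n_mj_k)(\tau_z\phi)\,dz. \tag{5.3}$$
This is $\langle e^{m\Delta}\psi_n'',\phi\rangle$ plus a bounded function, so Lemma 4.2 applies to $Y$. Since $\nu_p(P_mj_k)=J_k(p)$, the time integral of the second term converges to $-\iint\chi_xJ_k(u_x)$.

For the first term we use the corrected test function $G=P^n_m\ell$. By the mild form of (1.3),
$$G=\langle e^{m\Delta}\psi_n,\phi\rangle+G_0,$$
where $G_0$ is a function on $\mathcal X_{n,0}$ bounded by $Cn$. Its gradient is $\nabla G=\mathbf R_m\psi_n$. The identity
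$$P^n_sG-G=\int_0^sP^n_rP^n_m\mathcal L\ell\,dr,$$
together with its counterpart for the linear part of $G$, shows that $G_0\in\mathcal D(\mathcal L)$. Therefore (3.2) holds for $G$, with $\mathcal LG=P^n_m\mathcal L\ell$.

Since $\mathbb Q_n\ll\mathbb P_n$, this formula transfers to the controlled process:
$$\int_{t_1}^{t_2}P^n_m\mathcal L\ell(\phi_{n^2t})\,dt=\frac{G(\phi_{n^2t_2})-G(\phi_{n^2t_1})}{n^2}-\int_{t_1}^{t_2}\!\!\int_{\mathbb T}\nabla G(\phi_{n^2t})(nx)\,(F_n+2h_n)\,dx\,dt-\frac{\mathcal M_n}{n^2}.$$
The stochastic integral $\mathcal M_n$ has variance at most $Cn^3$, so the last term vanishes in the limit. The first term on the right tends to $\langle\psi,u(t_2)-u(t_1)\rangle$. By (5.2) with $\chi=0$, and by (4.4), the double integral tends to $\iint\psi\,(\mu_m(u_x)F(u)+2h^m)$.

Denote by $\langle u_t,\psi\rangle$ the sum of $\langle\psi,u(t_2)-u(t_1)\rangle$ over the intervals of constancy, and put
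$$L(\psi,\chi)=\langle u_t,\psi\rangle-\int_Q\psi\big(\mu_m(u_x)F(u)+2h^m\big)-\int_Q\chi_xJ_k(u_x).$$
We have proved that $\Xi_n(Y)\to L(\psi,\chi)-2\mathcal Q(\psi,\chi)$ in law, jointly for any finite number of pairs $(\psi,\chi)$.

*Step 2: A pathwise estimate.* Apply Lemma 4.2 to finite families of pairs which include $(0,0)$. Fatou's lemma and monotone convergence give
$$E\Sigma_{m,k}\le C_0,\qquad\text{where }\Sigma_{m,k}=\sup_{\psi,\chi\in\mathcal T}\{L(\psi,\chi)-2\mathcal Q(\psi,\chi)\}.$$
The constant $C_0$ does not depend on $m$. By homogeneity,
$$L(\psi,\chi)^2\le8\,\Sigma_{m,k}\,\mathcal Q(\psi,\chi). \tag{5.4}$$
Since $\mathcal Q(\psi,\chi)\le C\int_Q(\psi^2+\chi^2)$, it follows that $u_t$ and $\partial_x[J_k(u_x)]$ belong to $L^2(Q)$ almost surely. For each such realization, (5.4) extends to all $\psi,\chi\in L^2(Q)$.

Set
$$\alpha_m=u_t-\mu_m(u_x)F(u)-2h^m.$$
In (5.4), choose $\psi=\dot J_k(u_x)\zeta$ and $\chi=-\mu(u_x)\zeta$, and take the supremum over $|\zeta|\le1$. The Cauchy–Schwarz inequality yields
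$$E\int_Q\big|\dot J_k(u_x)\alpha_m-\mu(u_x)\,\partial_x[J_k(u_x)]\big|\le\Big(8C_0\,E\int_Q\big\|\dot J_k(u_x)R_m1-\mu(u_x)R_mv_k\big\|^2_{u_x}\Big)^{1/2}. \tag{5.5}$$
The last integrand is bounded uniformly in $m$, because $R_m$ is a contraction. By (3.6), the right side tends to zero as $m\to\infty$.

*Step 3: The equation.* For almost every $t$, the functions $J_0(u_x)$ and $J_1(u_x)$ have continuous representatives in $H^1(\mathbb T)$. The set $O_t$ on which the first is positive is open and has full measure.

Since $J_0(p)\to0$ as $|p|\to\infty$, the function $\lambda=\sigma'(u_x)$ is locally bounded on $O_t$. There it equals $\log(J_0(u_x)/J_1(u_x))$. So $\lambda\in H^1_{\rm loc}(O_t)$, and $\partial_x[J_k(u_x)]=\dot J_k(u_x)\lambda_x$ on $O_t$.

The functions $\dot J_0$ and $\dot J_1$ have no common zero. Hence (5.5) shows that, along a subsequence, $\alpha_m\to\mu(u_x)\lambda_x$ almost surely and almost everywhere. Along this subsequence,
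$$2h^m\to2h:=u_t-\mu(u_x)\big(\lambda_x+F(u)\big). \tag{5.6}$$

*Step 4: The cost.* For $\zeta\in\mathcal T$, we have
$$h_n^2\ge2\zeta h_n^m-\zeta^2(R^n_m1)^2(\tau_{nx}\phi_{n^2t}).$$
By symmetry, $\nu_p((R_m1)^2)=\mu_{2m}(p)$. Integrating, passing to the limit with (4.4), and taking the supremum over $\zeta$ gives
$$\Theta\ge\int_Q\frac{(h^m)^2}{\mu_{2m}(u_x)}.$$
By Fatou's lemma, $\Theta\ge\int_Qh^2/\mu(u_x)$.

It now follows from (5.6) and $\mu\ge c$ that $\lambda_x\in L^2(Q)$. For almost every $t$, therefore, $\lambda$ is bounded on each component of $O_t$, and $J_0(u_x)$ is bounded away from zero there. By continuity the component has no endpoint, so $O_t=\mathbb T$. Thus $u_x=\Lambda'(\lambda)\in L^2(0,T;H^1)$ and $\lambda_x=\sigma''(u_x)u_{xx}$. This proves (5.1). □

5.2. *Proofs of the main results.* The deterministic facts used below are in Lemma A.1.

PROOF OF THEOREM 1.4. By Lemma A.1(a), $I$ is a good rate function. It is therefore enough to prove the Laplace principle. Fix $G\in C_b(C(Q))$, write $X_n^h$ for a solution of (4.1) with control $h$, and put
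$$a_n=-n^{-1}\log Ee^{-nG(X_n^0)}.$$
We use the variational representation of [3] in the following form. Every weak solution of (4.1) satisfies
$$a_n\le E\big[\|h_n\|^2_{L^2(Q)}+G(X_n^{h_n})\big]. \tag{5.7}$$
Given $\varepsilon>0$, there are controls for which the right side is at most $a_n+\varepsilon$, with a bound $N$ depending only on $\varepsilon$ and $\sup|G|$.

For these nearly optimal controls, choose a subsequence realizing $\liminf a_n$ and apply Theorem 5.1. We get
$$\liminf_na_n+\varepsilon\ge E[\Theta+G(u)]\ge\inf(I+G).$$

For the opposite inequality, let $f$ be bounded and measurable on $Q$, and let $\bar u\in\mathcal W$ solve
$$u_t=\mu(u_x)\big(\sigma''(u_x)u_{xx}+F(u)+2f\big),\qquad u(0)=u_0. \tag{5.8}$$
Fix an integer $l$ and use the feedback control
$$h_n(t,x)=f(t,x)\,(R_l1)(\tau_{nx}\phi_{n^2t}).$$
It is bounded, so (4.1) has a weak solution by Girsanov's theorem. By (4.4), every limit point satisfies
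$$h^m=f\,\mu_{l+m}(u_x),\qquad\Theta=\int_Qf^2\mu_{2l}(u_x).$$
Thus $h=f\mu(u_x)$, and $u$ solves (5.8) by Theorem 5.1. Lemma A.1(b) gives $u=\bar u$. From (5.7),
$$\limsup_na_n\le\int_Qf^2\mu_{2l}(\bar u_x)+G(\bar u).$$
As $l\to\infty$, the integral tends to $\int_Qf^2\mu(\bar u_x)=I(\bar u)$. By Lemma A.1(c), $\limsup a_n\le\inf(I+G)$. This proves the theorem for bounded $F$.

For Lipschitz $F$, let $F^M(a)=F((a\wedge M)\vee(-M))$, with corresponding processes $X_n^M$ and rate functions $I^M$. The processes $X_n$ and $X^M_n$ agree until their supremum norm reaches $M$, and $I^M=I$ on $\{\|u\|_\infty\le M\}$. By the case already proved and the uniform bound in Lemma A.1(a),
$$\limsup_n\frac1n\log P(\|X_n^M\|_\infty\ge M)\le-\inf\{I^M(u):\|u\|_\infty\ge M\}\to-\infty$$
as $M\to\infty$. Both large deviation bounds therefore pass to $X_n$. □

PROOF OF COROLLARY 1.5. The good rate function $I$ has a zero. It is unique by Lemma A.1(b) with $f=0$. The upper bound then gives (a).

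By Varadhan's lemma, $V_n(T)f(u_n)$ converges to the stated limit whenever $u_n\to u_0$ as in Condition 1.1(3). Closed balls of $H^1(\mathbb T)$ are compact in $C(\mathbb T)$, so the convergence is uniform on them. □

## APPENDIX

**A.1. Equilibrium estimates.** We prove Lemma 2.1.

*Parts* (a) *and* (b). For fixed $\vartheta$, the periodic function $\varphi(a)=e^{S(\vartheta,a)-\lambda a}$ satisfies
$$e^\Lambda\varphi(a)=\int K_1(a,a')e^{\lambda(a'-a)}\varphi(a')\,da'\asymp e^{\lambda^2/2}\int e^{-(a'-a-\lambda)^2/2}\varphi(a')\,da'\asymp e^{\lambda^2/2}\int_0^1\varphi.$$
Consequently $|\Lambda-\lambda^2/2|\le C$, $\max\varphi\le C\min\varphi$, and
$$q_1(a,a')\asymp e^{-(a'-a-\lambda)^2/2}. \tag{A.1}$$
Modulo 1, the kernel $q_1$ thus satisfies Doeblin's condition uniformly in $\lambda$ and $\vartheta$. Hence the diffusion $(\vartheta+y,\phi(y))$ on $\mathbb T^2$ has a unique invariant law, whose density is at least $c$. In particular, $\nu_p$ is well defined and ergodic.

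The generator of this diffusion is $\mathcal G=\partial_y+\frac12\partial_a^2+S_a\partial_a$. Differentiating (1.4) in $\lambda$ gives
$$\mathcal G\dot S=\Lambda',\qquad\mathcal G\ddot S+\dot S_a^2=\Lambda''.$$
The functions $\dot S-a$ and $\ddot S$ are periodic. So $\phi(y)-\Lambda'y$ differs by a bounded term from a martingale, whose mean quadratic variation per unit length is $\nu_p(\dot S_a^2)=\Lambda''$. Thus $\Lambda'$ is the mean slope and $\Lambda''$ is the asymptotic variance.

By (A.1), $|\Lambda'-\lambda|\le C$. Also by (A.1), the unit increments have uniformly bounded variances and uniformly geometrically decaying covariances, so $\Lambda''\le C$. Since $\int_0^1\dot S_a\,da=1$, the lower bound on the invariant density gives $\Lambda''\ge c$.

The drift $S_a$ depends smoothly on $\lambda$, and $\nu_p(\omega^2)$ is locally bounded in $p$. Tightness and uniqueness of the invariant law give the weak continuity of $\nu_p$.

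*Parts* (c) *and* (d). Let $f$ be bounded and depend only on $\vartheta$ and on $\phi$ in $[-r+1,r-1]$. For an integer $L$, let $f_L$ be the average of $f\circ\tau_y$ over $r\le y\le L-r$. We claim that
$$\pi_{[0,L]}f_L\to\nu_p(f) \tag{A.2}$$
for any phases and any boundary values $a_L,a_L'$ with $(a'_L-a_L)/L\to p$.

On $[0,L-1]$, the bridge has density $q_1(\phi(L-1),a_L')/q_L(a_L,a_L')$ with respect to the diffusion started at $a_L$. The numerator is bounded. For that diffusion, Doeblin's condition and Azuma's inequality show that a fixed deviation of $f_L$ from $\nu_p(f)$ has exponentially small probability. It therefore suffices to prove $q_L(a_L,a_L')\ge e^{-o(L)}$.

Let $m=\lceil\varepsilon L\rceil$. For large $L$, with probability at least $1/2$,
$$|\phi(L-m)-a_L-p(L-m)|\le\varepsilon L.$$
From any such position, the $m$-fold iterate of (A.1) bounds the density of reaching $a'_L$ from below by $e^{-C\varepsilon L}$. Since $\varepsilon$ is arbitrary, (A.2) follows.

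If $\nu$ is as in (c), the limit $\bar p=\lim(\phi(L)-\phi(0))/L$ exists almost surely, by the ergodic theorem. Then
$$\nu(f)=\nu(\pi_{[0,L]}f_L)\to\int\nu_{\bar p}(f)\,d\nu,$$
which proves (c). Part (d) follows from (A.2) with $L=n$ and from the tightness supplied by (2.2). □

**A.2. The homogenized equation.** Let $\Phi(p)=\int_0^p\mu\sigma''$. By Theorem 1.3, $\Phi\in C^1$ and $c\le\Phi'\le C$. The operator $u\mapsto-\Phi(u_x)_x$, with domain $H^2(\mathbb T)$, is the subdifferential of a convex functional on $L^2(\mathbb T)$. By Theorem 3.6 of [2], for $g\in L^2(Q)$ the problem
$$u_t=\Phi(u_x)_x+g,\qquad u(0)=u_0, \tag{A.3}$$
has a unique solution in $\mathcal W$, and $\|u\|_{\mathcal W}\le C(\|u_0\|_{H^1}+\|g\|_{L^2(Q)})$.

The space $\mathcal W$ embeds compactly in $C(Q)$ and in $L^2(0,T;H^1)$. Hence, if $g^i\rightharpoonup g$ in $L^2(Q)$, the corresponding solutions satisfy
$$u^i\to u\text{ uniformly},\qquad u^i_x\to u_x\text{ in }L^2(Q). \tag{A.4}$$

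LEMMA A.1. *Let $F$ be Lipschitz.*

(a) *The level sets of $I$ are compact in $C(Q)$. They are bounded in $\mathcal W$, with a bound depending on $F$ only through $|F(0)|$ and its Lipschitz constant.*

(b) *For bounded measurable $f$, equation (5.8) has at most one solution in $\mathcal W$.*

(c) *If $I(u)<\infty$, there are solutions $u^i$ of (5.8), each with a bounded $f^i$, such that $u^i\to u$ uniformly and $I(u^i)\to I(u)$.*

PROOF. If $u$ solves (A.3), then
$$I(u)=\tfrac14\big\|\mu(u_x)^{-1/2}g-\mu(u_x)^{1/2}F(u)\big\|^2_{L^2(Q)}. \tag{A.5}$$
Suppose that $I(u)$ is bounded. Multiplying (A.3) by $u$ and using Gronwall's inequality bounds $u$ in $L^2(Q)$. It then bounds $g$ in $L^2(Q)$, and so $u$ in $\mathcal W$. Since $\mu$ is continuous and lies between positive constants, (A.4) and (A.5) give lower semicontinuity. This proves (a).

For (c), take bounded $g^i$ converging strongly to $g$, and let $u^i$ solve (A.3) with $g^i$. Then $f^i=\frac12(g^i/\mu(u_x^i)-F(u^i))$ is bounded, and (A.4) and (A.5) give the convergence.

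For (b), let $u$ and $\bar u$ be two solutions. The slope $\bar u_x$ is a weak solution of
$$(\bar u_x)_t=\big(\Phi'(\bar u_x)\bar u_{xx}+g\big)_x$$
with bounded $g$. Weak solutions of such uniformly parabolic divergence form equations are locally bounded ([17], Chapter III). So $\bar u_x$ is bounded on $[t_0,T]\times\mathbb T$ for each $t_0>0$.

On this set, by continuity and boundedness of $\mu$, the difference $z=u-\bar u$ satisfies, for every $\varepsilon>0$,
$$z_t=(az_x)_x+r,\qquad c\le a\le C,\qquad|r|\le L|z|+\varepsilon+C_\varepsilon|z_x|,$$
where $L$ is the Lipschitz constant of $F$. Let $\xi'=L\xi+\varepsilon$ with $\xi(t_0)=\|z(t_0)\|_\infty$. Multiplying the equation by $(z-\xi)^+$ and applying Young's inequality gives
$$\frac d{dt}\|(z-\xi)^+\|^2\le C_\varepsilon\|(z-\xi)^+\|^2.$$
Therefore $z\le\xi$, and likewise $-z\le\xi$. Letting $\varepsilon\to0$ yields $\|z(t)\|_\infty\le e^{LT}\|z(t_0)\|_\infty$ for $t\ge t_0$. Since $z$ is continuous and $z(0)=0$, letting $t_0\to0$ gives $z=0$. □
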